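\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\IBL}{\mathrm{IBL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}

\title[Homotopy inverses by changes of coordinates]
{Homotopy inverses of $\IBL_\infty$-morphisms by changes of coordinates}
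\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two theorems of Cieliebak, Fukaya and Latschev: quasi-isomorphisms of $\IBL_\infty$-algebras are homotopy equivalences, and every $\IBL_\infty$-algebra has a model on its homology. The same proof yields their theorem on the dual cyclic bar complex of a cyclic DGA.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cieliebak, Fukaya and Latschev \cite{CFL} introduced $\IBL_\infty$-algebras as a common language for string topology, symplectic field theory and Lagrangian Floer theory of higher genus. Their homotopy theory rests on the following two results, which are Theorems 1.2 and 1.3 of \cite{CFL}. We work over a field $\K$ of characteristic $0$ and make no finiteness assumptions. Morphisms and homotopies are those of \cite{CFL}; the definitions are recalled in \S\ref{sec:def} and \S\ref{sec:hom}.

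\begin{thm}\label{thm:inverse}
A morphism of $\IBL_\infty$-algebras whose linear part is a quasi-isomorphism is a homotopy equivalence.
\end{thm}

\begin{thm}\label{thm:model}
Every $\IBL_\infty$-algebra $(C,\fp)$ is homotopy equivalent to an $\IBL_\infty$-algebra with underlying space $H(C,\fp_{1,1,0})$ and zero differential.
\end{thm}

The aim of this article is to prove both theorems directly from the definitions.

\medskip
{\bf Changes of coordinates. }
In \S\ref{sec:def} we check that the invertible maps of the form $e^\ff$ act on $\IBL_\infty$-structures by conjugation. We regard them as nonlinear changes of coordinates, and in \S\ref{sec:coord} we use them for two purposes: to make a retraction linear, and to split off an acyclic summand. In \S\ref{sec:hom} we deduce that $JR$ is homotopic to the identity whenever $J$ and $R$ are quasi-isomorphisms with $RJ=\id$. In suitable coordinates the homotopy is just the map $(b,k)\mapsto(b,0,k,0)$. This is the only homotopy we need, because in \S\ref{sec:inv} we construct an inverse $G$ of a quasi-isomorphism $F$ for which both $GF$ and $FG$ have the form $JR$.

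\medskip
{\bf Earlier work. }
The proofs in \cite[\S\S3--6]{CFL} use obstruction theory. They establish three identities for obstruction cocycles by comparing gluings of surfaces. They then run four inductions over signatures, which construct path objects, maps between path objects, inverses and models. They also need homotopy to be transitive and compatible with composition. In the proof below, one induction (Proposition~\ref{prop:split}) replaces the four, and the cocycle identities and the properties of the homotopy relation are not needed. Graphs occur only in the check that morphisms can be composed.

Hoffbeck, Leray and Vallette \cite{HLV1} developed a calculus of $\infty$-morphisms over properads. It gives explicit formulas for the structure on homology and, for each quasi-isomorphism, a morphism which inverts it on homology. In \cite{HLV2} they obtain inverses up to a simplicial notion of homotopy, using model categories of coloured properads. Bandiera \cite{Ban} derives the transfer of $\IBL_\infty$-structures from the perturbation lemma and a theory of cumulants. None of this machinery is used here.

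Several ideas below are borrowed. Inverting a quasi-isomorphism by splitting off an acyclic summand is Kontsevich's method for $L_\infty$-algebras \cite{Kon}. See \cite{Kaj,ChL} for $A_\infty$-algebras, and M\"unster and Sachs \cite{MS} for loop homotopy algebras. Homotopy transfer is described as a gauge transformation in \cite{DSV}, and for properads by Campos and Vallette \cite{CV}. These are the closest precedents for Proposition~\ref{prop:split}, whose proof is a standard induction in the style of Goldman and Millson \cite{GM}. Convolution is used to describe $\IBL_\infty$-morphisms by Markl and Voronov \cite{MV}. What we add is the passage from the splitting to a path object and a homotopy in the sense of \cite{CFL}, by means of Lemma~\ref{lem:linear} and the last two assertions of Proposition~\ref{prop:split}.

\medskip
{\bf The dual cyclic bar complex. }
In \S\ref{sec:cyc} we observe that the proof applies unchanged to filtrations by word length. This gives Theorem 1.7 of \cite{CFL}, which is proved there by summing over ribbon graphs and pushing forward a Maurer-Cartan element.

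\begin{thm}\label{thm:cyclic}
Let $A$ be a finite dimensional cyclic DGA over $\mathbb R$ with pairing of degree $-n$ and cohomology $H$. The twisted filtered {\rm dIBL}-algebra $(B^{{\rm cyc}*}A)[2-n]$ is homotopy equivalent to a filtered $\IBL_\infty$-algebra with underlying space $(B^{{\rm cyc}*}H)[2-n]$. The homology of the latter is Connes' cyclic cohomology of $A$.
\end{thm}

We do not recover the ribbon graph formulas of \cite{CFL}, and we do not treat general filtrations or the de Rham complex.

\section{$\IBL_\infty$-algebras and their morphisms}\label{sec:def}

All vector spaces are $\mathbb Z$-graded, signs follow the Koszul rule, and $[\ ,\ ]$ is the graded commutator. Let $E_kC$ be the $k$-th graded symmetric power of $C[1]$ and put
$$
 SC:=\bigoplus_{k\ge0}E_kC .
$$
This is a Hopf algebra, with the usual product $\mu$ and the coproduct $\Delta$ for which $C[1]$ is primitive. Fix an integer $d$ and formal variables $\hbar,\tau$ of degrees $2d$ and $0$. By a {\em map} $SC\to SD$ we mean a power series in $\hbar,\tau$ whose coefficients are linear maps $SC\to SD$. The convolution
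$$
 \phi\odot\psi:=\mu\,(\phi\otimes\psi)\,\Delta
$$
of such maps is associative and graded commutative. We call a map {\em admissible} if it has the form
\begin{equation}\label{eq:adm}
 \phi=\sum_{k,\ell\ge1,\ g\ge0}\phi_{k,\ell,g}\,\hbar^{k+g-1}\tau^{k+\ell+2g-2},
 \qquad \phi_{k,\ell,g}:E_kC\to E_\ell D,
\end{equation}
where $\phi_{k,\ell,g}$ is extended by zero to $SC$. The exponent of $\tau$ is the {\em weight}, and $\phi_n$ denotes the sum of the terms of weight $n$. Thus $\phi_0=\phi_{1,1,0}$, which we call the {\em linear part}. Composing with a linear map which preserves the number of factors does not affect admissibility. For admissible $\phi:SC\to SC$, and admissible $\ff:SC\to SD$ of degree $0$, we set
$$
 \hat\phi:=\phi\odot\id,\qquad
 e^\ff=\exp(\ff):=\sum_{r\ge0}\frac1{r!}\,\ff^{\odot r}.
$$
The last sum is finite on each $E_kC$. We call $e^\ff$ an {\em exponential map} with linear part $\ff_0$.

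\begin{defn}
An {\em $\IBL_\infty$-structure} of degree $d$ on $C$ is an admissible map $\fp:SC\to SC$ of degree $-1$ with $\hat\fp\hat\fp=0$. A {\em morphism} $(C,\fp)\to(D,\fq)$ is an exponential map $F:SC\to SD$ with $F\hat\fp=\hat\fq F$.
\end{defn}

These are the definitions of \cite[\S2]{CFL}, where the morphism $F=e^\ff$ is denoted by $\ff$ and composition is defined by composing the exponentials. The summand $E_0C=\K$ is omitted there. This makes no difference, since $\hat\fp(1)=0$ and $F(1)=1$. We record four elementary facts.

\smallskip
(1) The logarithmic series for $\odot$ recovers $\ff$ from $e^\ff$. Hence $e^\ff\equiv e^\fg$ modulo $\tau^n$ if and only if $\ff\equiv\fg$, and $\tau$-adic limits of exponential maps are exponential. If $\one$ is the identity of $C[1]$, then $e^\one=\id$. Since every exponential map is invertible for $\odot$, the map $\hat\phi$ determines $\phi$. For admissible $\fx$ of degree $0$ we have $e^{\one+\fx}=e^\fx\odot\id$, so
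\begin{equation}\label{eq:first}
 e^{\one+\fx}\equiv\id+\hat\fx \mod\tau^{n+1}
 \qquad\text{if $\fx$ is divisible by $\tau^n$, $n\ge1$.}
\end{equation}

(2) For a linear map $a:C\to D$ of degree $0$ we write $\bar a:=e^a$, and we call such exponential maps {\em linear}. The map $\bar a$ sends $c_1\cdots c_k$ to $a(c_1)\cdots a(c_k)$ and preserves $\mu$ and $\Delta$. Therefore
\begin{equation}\label{eq:linear}
 \bar a\,e^\ff\,\bar b=\exp(\bar a\,\ff\,\bar b),\qquad
 \bar a\hat\phi=(\bar a\phi)\odot\bar a,\qquad
 \hat\phi\bar a=(\phi\bar a)\odot\bar a .
\end{equation}
In particular, $\bar a$ is a morphism $(C,\fp)\to(D,\fq)$ if and only if $\bar a\fp=\fq\bar a$.

(3) Setting $\tau=0$ shows that $\p:=\fp_0$ is a differential on $C$, and that the linear part of a morphism is a chain map. The operator $\hat\p$ is both a derivation and a coderivation, so
\begin{equation}\label{eq:comm}
 [\hat\p,\hat\phi]=\widehat{[\hat\p,\phi]} .
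\end{equation}
We regard every complex as an $\IBL_\infty$-algebra with $\fp=\p$. Chain maps then give linear morphisms.

(4) We have $S(C\oplus C')=SC\otimes SC'$. Extend admissible maps on $SC$ or $SC'$ by zero on all monomials which involve the other summand. Then
$$
 \widehat{\phi+\phi'}=\hat\phi\otimes\id+\id\otimes\hat\phi',\qquad
 e^{\ff+\ff'}=e^\ff\otimes e^{\ff'} .
$$
This defines the {\em direct sum} of $\IBL_\infty$-algebras. Tensor products of morphisms are morphisms of the direct sums, and the inclusions and projections of the summands are linear morphisms.

\medskip
{\bf Composition. }
The next lemma is the familiar principle that a sum over all graphs is the exponential of the sum over connected graphs.

\begin{lem}\label{lem:comp}
A composition of exponential maps is exponential. This remains true with coefficients in any graded commutative $\K$-algebra.
\end{lem}

\begin{proof}
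Given $e^\ff$ and $e^\fg$, put $\fh:=\log(e^\fg e^\ff)$. We have to show that $\fh$ is admissible. By definition,
\begin{equation}\label{eq:partition}
 e^\ff(c_1\cdots c_k)=\sum\pm\,\ff(c_{I_1})\cdots\ff(c_{I_r}),
\end{equation}
where the sum runs over the unordered partitions of $\{1,\dots,k\}$ into nonempty blocks $I_1,\dots,I_r$, and $c_I$ is the product of the $c_i$ with $i\in I$. Expand each $\ff(c_I)$ into monomials and apply the same formula for $e^\fg$. Each resulting term has a graph. Its vertices are the components of $\ff$ and $\fg$ which occur in the term, and it has an edge for each factor which is an output of the former and an input of the latter.

Every connected component of the graph involves some $c_i$. So choosing a term amounts to choosing a partition of $\{1,\dots,k\}$ and a connected term for each block. The term is the product of these connected terms, with the Koszul sign of the partition, because $\ff$ and $\fg$ are even. Comparing with \eqref{eq:partition} for $e^\fh$, we see by induction on $k$ that $\fh(c_1\cdots c_k)$ is the sum of the connected terms.

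Consider a connected term with $k$ inputs, $\ell$ outputs, $s$ edges and $v$ vertices of types $(k_i,\ell_i,g_i)$. Then $k,\ell\ge1$, $\sum k_i=k+s$ and $\sum\ell_i=\ell+s$. By connectedness, $g:=\sum g_i+s-v+1$ is nonnegative. The exponents of $\hbar$ and $\tau$ are
$$
 \sum(k_i+g_i-1)=k+g-1,\qquad \sum(k_i+\ell_i+2g_i-2)=k+\ell+2g-2,
$$
as required in \eqref{eq:adm}.
\end{proof}

Linear parts compose, as one sees by setting $\tau=0$. An {\em isotopy} of $C$ is an exponential map $SC\to SC$ with linear part $\one$.

\begin{lem}\label{lem:transport}
Let $F:SC\to SD$ be an exponential map with bijective linear part. Then $F$ has an exponential inverse. Moreover, for each $\IBL_\infty$-structure on $C$ there is a unique one on $D$ which makes $F$ a morphism.
\end{lem}

\begin{proof}
For the first claim we may assume that $F=e^\ff$ is an isotopy. If $F\equiv\id$ modulo $\tau^n$, then $e^{\one-\ff_n}F\equiv\id$ modulo $\tau^{n+1}$ by \eqref{eq:first}. Iterating and passing to the limit, we find an isotopy which is a left inverse of $F$. It has a left inverse in turn, so it is a two-sided inverse.

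For the second claim, adjoin a variable $\theta$ of degree $1$, so that $\theta^2=0$. Then $e^{\one+\theta\fp}=\id+\theta\hat\fp$. By Lemma~\ref{lem:comp}, the map
$$
 F\,e^{\one+\theta\fp}F^{-1}=\id+\theta\,F\hat\fp F^{-1}
$$
is exponential. It is the identity for $\theta=0$, so it equals $e^{\one+\theta\fq}=\id+\theta\hat\fq$ with $\fq$ admissible of degree $-1$. Thus $\hat\fq=F\hat\fp F^{-1}$, which has square zero.
\end{proof}

We call $\fq$ the structure {\em transported} by $F$. Transport by an isotopy does not change the differential.

\section{Changes of coordinates}\label{sec:coord}

In this section we construct two kinds of isotopies. The first is an analogue of the implicit function theorem and involves no $\IBL_\infty$-structure.

\begin{lem}\label{lem:linear}
Let $J:SB\to SC$ and $R_1,\dots,R_m:SC\to SB$, $m\ge1$, be exponential maps with linear parts $j$ and $r_1,\dots,r_m$. Suppose that $R_\nu J=\id$ for all $\nu$, and that $(r_1,\dots,r_m):C\to B^{\oplus m}$ is onto. Then there is an isotopy $U$ of $C$ such that $UJ=\bj$ and $R_\nu U^{-1}=\bar r_\nu$ for all $\nu$.
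\end{lem}

\begin{proof}
Write $J=\exp(j+\fj)$. Since $r_1j=\one$, the isotopy $U'=\exp(\one+\fj\,\bar r_1)$ satisfies $U'\bj=J$ by \eqref{eq:linear}. Replacing $J$ by $U'^{-1}J$ and $R_\nu$ by $R_\nu U'$, we may assume that $J=\bj$.

Now write $R_\nu=\exp(r_\nu+\fr_\nu)$. The equation $R_\nu\bj=\id$ says that $\fr_\nu\bj=0$. Choose linear maps $s_\nu:B\to C$ with $r_\nu s_\nu=\one$ and $r_{\nu'}s_\nu=0$ for $\nu'\ne\nu$, and set
$$
 U:=\exp\Bigl(\one+\sum_\nu\bar s_\nu\,\fr_\nu\Bigr).
$$
For $\nu'\neq\nu$ we have $\bar r_{\nu'}\bar s_\nu\fr_\nu=0$, because $\fr_\nu$ has no component in $E_0B$. So \eqref{eq:linear} gives $\bar r_\nu U=R_\nu$ and $U\bj=\bj$.
\end{proof}

The second isotopy removes an acyclic summand from all higher operations.

\begin{prop}\label{prop:split}
Let $(C,\fp)$ be an $\IBL_\infty$-algebra whose underlying complex is a direct sum of subcomplexes $B\oplus K$ with $K$ acyclic. Let $i:B\to C$ be the inclusion and $\pi:C\to B$ the projection. Then there are an $\IBL_\infty$-structure $\fq$ on $B$ and an isotopy $U$ of $C$ which is a morphism
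$$
 U:(C,\fp)\longrightarrow(B,\fq)\oplus(K,\p).
$$
They can be chosen so that the following hold.
\begin{enumerate}[\rm(a)]
\item If $\bi:(B,\fq')\to(C,\fp)$ is a morphism, then $\fq=\fq'$ and $U\bi=\bi$.
\item If $\bar\pi:(C,\fp)\to(B,\fq')$ is a morphism, then $\fq=\fq'$ and $\bar\pi U=\bar\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: A contraction.} Choose $h:K\to K$ of degree $1$ with $\p h+h\p=\one$, and extend it by zero on $B$. Both $\hat\p$ and $\hat h$ preserve the summands $SB\otimes E_mK$ of $SC$, and by \eqref{eq:comm} the derivation $[\hat\p,\hat h]$ acts on such a summand as multiplication by $m$. Define $\eta$ to be $\hat h/m$ on this summand for $m\ge1$, and zero for $m=0$. With $\Pi:=\bi\bar\pi$ we obtain
$$
 [\hat\p,\eta]=\id-\Pi,\qquad [\hat\p,\Pi]=0,\qquad \eta\bi=0,\qquad\bar\pi\eta=0 .
$$
Note that $\eta$ and $\Pi$ preserve each $E_kC$.

\smallskip
{\em Step 2: Induction on the weight.} Let $n\ge1$ and suppose that $\fp_m=\Pi\fp_m\Pi$ for $0<m<n$. We will achieve the same in weight $n$. Put
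$$
 \fz:=\fp_n-\Pi\fp_n\Pi .
$$
The part of weight $n$ of the equation $\hat\fp\hat\fp=0$ reads
$$
 [\hat\p,\hat\fz]=-\bigl[\hat\p,\widehat{\Pi\fp_n\Pi}\bigr]-\sum_{0<m<n}\hat\fp_m\hat\fp_{n-m}.
$$
By \S\ref{sec:def}(4), the right hand side has the form $T\otimes\id$ on $SB\otimes SK$. Since $\bar\pi\fz\bi=0$, equation \eqref{eq:linear} gives $\bar\pi\hat\fz\bi=0$, and hence $T=\bar\pi[\hat\p,\hat\fz]\bi=0$. By \eqref{eq:comm} it follows that $[\hat\p,\fz]=0$.

The map $\fx:=\eta\fz-\Pi\fz\eta$ is admissible of degree $0$ and weight $n$, and
$$
 [\hat\p,\fx]=(\id-\Pi)\fz+\Pi\fz(\id-\Pi)=\fz-\Pi\fz\Pi=\fz .
$$
For the isotopy $U_n:=e^{\one+\fx}$, equations \eqref{eq:first} and \eqref{eq:comm} now give
$$
 U_n\hat\fp U_n^{-1}\equiv\hat\fp-[\hat\p,\hat\fx]=\hat\fp-\hat\fz\mod\tau^{n+1}.
$$
So transport by $U_n$ leaves the terms of weight less than $n$ unchanged and replaces $\fp_n$ by $\Pi\fp_n\Pi$.

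The isotopies $U_n\cdots U_1$ converge $\tau$-adically to an isotopy $U$. It transports $\fp$ to a structure of the form $\p+\sum_{n\ge1}\bi\,\fq_n\bar\pi$. With $\fq:=\p|_B+\sum_{n\ge1}\fq_n$, the corresponding operator on $SB\otimes SK$ is $\hat\fq\otimes\id+\id\otimes\hat\p$. Restricting it to $SB$ shows that $\hat\fq\hat\fq=0$.

\smallskip
{\em Step 3: The last two assertions.} In case (a) we have $\fp\bi=\bi\fq'$. So in Step 2 we get $\fz\bi=0$, hence $\fx\bi=0$ and $U_n\bi=\bi$. In particular, $\bi$ is again a morphism from $(B,\fq')$ to the transported structure, and the argument can be repeated. In the limit, $U\bi=\bi$ and $\fq=\fq'$. In case (b) we have $\bar\pi\fp=\fq'\bar\pi$, hence $\bar\pi\fz=0$, $\bar\pi\fx=0$ and $\bar\pi U_n=\bar\pi$, and we conclude in the same way.
\end{proof}

\section{Homotopy of morphisms}\label{sec:hom}

We recall the notion of homotopy from \cite[\S4]{CFL}.

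\begin{defn}\label{def:hom}
A {\em path object} for an $\IBL_\infty$-algebra $C$ consists of an $\IBL_\infty$-algebra $\fC$ and linear morphisms $\bar\iota:C\to\fC$ and $\bar\eps_0,\bar\eps_1:\fC\to C$ such that
\begin{enumerate}[\rm(i)]
\item $\eps_0\iota=\eps_1\iota=\one$;
\item $\iota$, $\eps_0$ and $\eps_1$ are chain homotopy equivalences;
\item $(\eps_0,\eps_1):\fC\to C\oplus C$ has a linear right inverse.
\end{enumerate}
Morphisms $F_0,F_1:D\to C$ are {\em homotopic} if there are a path object $\fC$ and a morphism $\Gamma:D\to\fC$ with $\bar\eps_\nu\Gamma=F_\nu$ for $\nu=0,1$. A morphism $F$ is a {\em homotopy equivalence} if there is a morphism $G$ such that $FG$ and $GF$ are homotopic to the identity.
\end{defn}

Exchanging $\eps_0$ and $\eps_1$ shows that the order of $F_0$ and $F_1$ is irrelevant.

\begin{prop}\label{prop:retract}
Let $J:B\to C$ and $R:C\to B$ be morphisms of $\IBL_\infty$-algebras with $RJ=\id$, and suppose that the linear part of $J$ is a quasi-isomorphism. Then $JR$ is homotopic to the identity of $C$.
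\end{prop}

\begin{proof}
{\em Step 1: Coordinates on $C$.} Identify $B$ with its image under the linear part of $J$, and let $K$ be the kernel of the linear part of $R$. Then $C=B\oplus K$ as a complex, and $K$ is acyclic. By Lemma~\ref{lem:linear} with $m=1$, transport by an isotopy turns $J$ and $R$ into the linear morphisms $\bi$ and $\bar\pi$. Now both (a) and (b) of Proposition~\ref{prop:split} apply. Composing the two isotopies, we obtain an isomorphism onto the direct sum of the given algebra $B$ and the complex $K$,
$$
 W:C\to B\oplus K,\qquad\text{with}\qquad WJ=\bi,\quad R=\bar\pi W .
$$

{\em Step 2: Two retractions onto $B$.} Let $L:=B\oplus B[1]$ be the acyclic complex with $\p(x,y)=(\p x,x-\p y)$, and let $\lambda:L\to B$ be the surjective chain map $(x,y)\mapsto x$. Form the direct sum of the algebra $B$ and the complex $L$. For $\nu=0,1$ consider the chain map
$$
 \pi_\nu:B\oplus L\to B,\qquad \pi_\nu(b,z):=b+\nu\lambda(z).
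$$
Its kernel is isomorphic to $L$, hence is an acyclic complement of $B$. Apply Proposition~\ref{prop:split}(a) to the decomposition $B\oplus\ker\pi_\nu$, and compose the resulting isotopy with $\bar\pi_\nu$. This gives a morphism $T_\nu:B\oplus L\to B$ which has linear part $\pi_\nu$ and is the identity on $SB$.

\smallskip
{\em Step 3: The homotopy.} Consider the direct sum
$$
 \fC:=(B\oplus L)\oplus(K\oplus K).
$$
Define linear morphisms $I,\Gamma:B\oplus K\to\fC$ by
$$
 I:(b,k)\mapsto(b,0,k,k),\qquad \Gamma:(b,k)\mapsto(b,0,k,0).
$$
Let $\rho_0,\rho_1:K\oplus K\to K$ be the two projections, and define morphisms $R_\nu:=T_\nu\otimes\bar\rho_\nu:\fC\to B\oplus K$. Then
\begin{equation}\label{eq:homotopy}
 R_0I=R_1I=\id,\qquad R_0\Gamma=\id,\qquad R_1\Gamma=\bi\bar\pi .
\end{equation}
The linear parts of $R_0$ and $R_1$ send $(b,z,k_0,k_1)$ to $(b,k_0)$ and $(b+\lambda(z),k_1)$, so they are jointly surjective.

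Therefore Lemma~\ref{lem:linear} with $m=2$ applies to $IW$ and $W^{-1}R_0$, $W^{-1}R_1$. It provides an isotopy $V$ of $\fC$ such that
$$
 \bar\iota:=VIW\qquad\text{and}\qquad\bar\eps_\nu:=W^{-1}R_\nu V^{-1}
$$
are linear. They are morphisms for the structure on $\fC$ transported by $V$, and they satisfy (i) and (iii) of Definition~\ref{def:hom}. The cokernel of $\iota$ is the acyclic complex $L\oplus K$. Since $\K$ is a field, $\iota$ is a chain homotopy equivalence, and so are its left inverses $\eps_\nu$. Thus we have a path object for $C$. Finally, by \eqref{eq:homotopy} the morphism $V\Gamma W$ satisfies
$$
 \bar\eps_0\,V\Gamma W=\id,\qquad
 \bar\eps_1\,V\Gamma W=W^{-1}\bi\bar\pi W=JR .\qedhere
$$
\end{proof}

\section{Canonical model and homotopy inverse}\label{sec:inv}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Write the complex $C$ as $H\oplus K$, where $\p$ vanishes on $H$ and $K$ is acyclic, so that $H\cong H(C,\p)$. Proposition~\ref{prop:split} gives an $\IBL_\infty$-structure on $H$ with zero differential, and morphisms
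\begin{equation}\label{eq:model}
 J:=U^{-1}\bi:H\to C,\qquad R:=\bar\pi U:C\to H .
\end{equation}
Their linear parts are quasi-isomorphisms, and $RJ=\id$. By Proposition~\ref{prop:retract}, $JR$ is homotopic to the identity. So is $RJ$, by the same proposition applied to the pair $(\id,\id)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $F:C\to C'$ be the given morphism. Choose $H,J,R$ for $C$ and $H',J',R'$ for $C'$ as in \eqref{eq:model}. The linear part of
$$
 \Phi:=R'FJ:H\to H'
$$
is a quasi-isomorphism between complexes with zero differential, hence bijective. So $\Phi$ is an isomorphism by Lemma~\ref{lem:transport}. Put $G:=J\Phi^{-1}R'$. Then
\begin{align*}
 GF&=J\circ(\Phi^{-1}R'F), & (\Phi^{-1}R'F)\circ J&=\id,\\
 FG&=(FJ\Phi^{-1})\circ R', & R'\circ(FJ\Phi^{-1})&=\id .
\end{align*}
The linear parts of $J$ and $FJ\Phi^{-1}$ are quasi-isomorphisms. By Proposition~\ref{prop:retract}, both $GF$ and $FG$ are homotopic to the identity.
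\end{proof}

\section{The dual cyclic bar complex of a cyclic DGA}\label{sec:cyc}

{\bf Filtrations by length. }
Consider spaces with a second grading $C=\bigoplus_{m\ge0}C_{(m)}$, called {\em length}, and filter them by the subspaces $\bigoplus_{m\ge m_0}C_{(m)}$. Fix an integer $\gamma\ge0$. In a {\em strict filtered} $\IBL_\infty$-structure or morphism \cite[\S8]{CFL}, the components $\phi_{k,\ell,g}$, with $k,\ell\ge1$ and $g\geq0$, are maps between the completions of $E_kC$ and $E_\ell D$ which lower the filtration by at most $\gamma(k+\ell+2g-2)$. They satisfy the equations of \S\ref{sec:def} without the variable $\tau$. Giving such a component is the same as giving a sequence of maps
$$
 \phi^j_{k,\ell,g}:E_kC\to E_\ell D,\qquad j\ge0,
$$
where $\phi^j_{k,\ell,g}$ changes length by exactly $j-\gamma(k+\ell+2g-2)$.

\begin{prop}\label{prop:filtered}
Theorems~$\ref{thm:inverse}$ and~$\ref{thm:model}$ and Proposition~$\ref{prop:split}$ hold for strict filtered $\IBL_\infty$-algebras whose filtration comes from a length grading. Here the differential is $\fp^0_{1,1,0}$, the linear part of a morphism is $\ff^0_{1,1,0}$, and splittings are required to respect length.
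\end{prop}

\begin{proof}
Replace \eqref{eq:adm} by
$$
 \phi=\sum\phi^j_{k,\ell,g}\,\hbar^{k+g-1}\tau^{k+\ell+2g-2+j}.
$$
If a term has the coefficient $\hbar^a$, changes the number of factors by $b$ and changes length by $c$, then its exponent of $\tau$ is $(\gamma+1)(2a+b)+c$. This quantity is additive under composition and convolution, so inserting $\tau$ does not alter the equations for structures and morphisms.

Lemma~\ref{lem:comp} remains true, since the indices $j$ of the vertices of a graph add up. Weights are still nonnegative, and the only term of weight $0$ is the length preserving linear map $\phi^0_{1,1,0}$. Give the complex $L$ the length grading of $B$, and choose $h$, the maps $s_\nu$ and all complements compatibly with length. Then the remaining proofs in \S\S\ref{sec:def}--\ref{sec:inv} apply word for word.

All structures and morphisms so obtained are gapped with respect to the monoid of nonnegative integers. The maps $\iota,\eps_0,\eps_1$ preserve length and are chain homotopy equivalences for the differentials of weight $0$. So the path objects are filtered path objects in the sense of \cite[\S8]{CFL}.
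\end{proof}

{\bf Cyclic cochains. }
For $A$ as in Theorem~\ref{thm:cyclic}, let
$$
 B^{{\rm cyc}*}A=\bigoplus_{m\ge1}\mathrm{Hom}\bigl(A[1]^{\otimes m}/\mathbb Z_m,\mathbb R\bigr),
$$
where the $m$-th summand has length $m$. The theorem refers to the twisted structure on $\mathbf C:=(B^{{\rm cyc}*}A)[2-n]$ defined in \cite[\S12]{CFL}. It has three nonzero operations. The bracket $\fp_{2,1,0}$ and the cobracket $\fp_{1,2,0}$ contract two letters by means of the pairing, so they lower length by $2$. The operation $\fp_{1,1,0}=\mathbf d+\mathbf b$ is dual to the differential of Connes' complex \cite{Lod}. Here $\mathbf d$ comes from the differential of $A$ and preserves length, while $\mathbf b$ comes from the product and raises length by $1$.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
The structure on $\mathbf C$ is strict filtered with $\gamma=2$ and $\fp^0_{1,1,0}=\mathbf d$. In characteristic $0$, homology commutes with tensor products, with coinvariants of finite groups and with taking duals. Hence
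$$
 \mathbf H:=H(\mathbf C,\mathbf d)=(B^{{\rm cyc}*}H)[2-n],
$$
and the first assertion follows from Proposition~\ref{prop:filtered}.

For the second, consider the isomorphism $\mathbf C\cong(\mathbf H,\fq)\oplus(K,\mathbf d)$ which gives the equivalence. Its full $(1,1,0)$-component, summed over all $j$, is an isomorphism of the completed complexes
$$
 (\widehat{\mathbf C},\mathbf d+\mathbf b)\cong(\widehat{\mathbf H},\fq_{1,1,0})\oplus(\widehat K,\mathbf d).
$$
The left hand side computes the cyclic cohomology of $A$. The last summand is acyclic, because the contraction $h$ preserves length and so extends to $\widehat K$.
\end{proof}

\begin{rem}
Apart from the computation of $\mathbf H$, the proof of the equivalence uses only that $\mathbf C$ is strict filtered with $\fp^0_{1,1,0}=\mathbf d$. So it also applies to the twisted structures which \cite[\S12]{CFL} associates to cyclic $A_\infty$-algebras with a solution of the genus zero master equation.
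\end{rem}

\end{document}
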